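# Betti numbers of $\mathcal M_{g,n}$ for large $n$, and sharp representation stability for configuration spaces of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge1$ and $k\ge 2g+1$ we prove that
$$b_k(\mathcal M_{g,n})\sim\binom{2k-2g-1}{k}\binom{n}{2k-2g}\qquad(n\to\infty),$$
and that representation stability for $H^k(\mathcal M_{g,n})$ begins exactly at $n=3k-2g+1$. For ordered configuration spaces of finite-type orientable surfaces of positive genus, we determine the exact order of growth of every Betti number and the exact stable range in every degree.

## 1. Introduction

Cohomology has complex coefficients. Let $F_n(X)$ be the space of ordered $n$-tuples of distinct points of $X$, and let $\mathcal M_{g,n}$ be the moduli space of smooth $n$-pointed curves of genus $g$.

For a partition $\lambda$, write $\lambda'$ for its conjugate, $P_\lambda$ for the corresponding irreducible representation of the symmetric group, and $f^\lambda=\dim P_\lambda$. Put $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. The multiplicity of $P_{\lambda[n]}$ in a representation is taken to be zero when $n<|\lambda|+\lambda_1$. A sequence of $\mathfrak S_n$-representations *stabilizes sharply at $N$* if $N$ is the least integer such that all these multiplicities are constant for $n\ge N$.

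### Previous results

- Church [C] proved that, for an orientable surface $X$ of finite type, $H^k(F_n(X))$ is representation stable for $n\ge4k$. Its dimension is eventually a polynomial in $n$ of degree at most $2k$ (see also [CEF]).
- Hersh and Reiner [HR] proved that for the plane the sharp range is $n\ge3k+1$.
- Pagaria [P] proved that for the torus and $k\geq3$ the degree is $2k-2$, and that the coefficient of $\binom n{2k-2}$ is at least $\binom{2k-3}{k}$. He computed the polynomials for $k\le5$. Wawrykow [W] deduced the same degree for the once-punctured torus.
- Jiménez Rolland [JR] proved that, for $g\geq 2$, $H^k(\mathcal M_{g,n})$ is representation stable for $n\ge6k$, with polynomial growth of degree at most $2k$. She left the sharpness of her bounds open.

To our knowledge, the exact degrees were not known in general for any genus $g\ge2$, nor the sharp ranges for any genus $g\ge1$.

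### New results

Fix $g\ge1$ and define two strictly increasing functions of $k$:

| | $d(k)$ | $t(k)$ | $d(k)+t(k)$ |
|---|---|---|---|
| $0\le k\le g$ | $k$ | $k$ | $2k$ |
| $g<k\le 2g$ | $k+1$ | $k+1$ | $2k+2$ |
| $k\ge2g+1$ | $2k-2g$ | $k+1$ | $3k-2g+1$ |

**Theorem A.** *Let $g\ge1$ and $k\ge2g+1$. Then $H^k(\mathcal M_{g,n})$ stabilizes sharply at $n=3k-2g+1$. From that point on its dimension is a polynomial in $n$, and*
$$b_k(\mathcal M_{g,n})=\binom{2k-2g-1}{k}\binom n{2k-2g}+O(n^{2k-2g-1}).$$
*The leading term comes from a single copy of $P_{\eta[n]}$, where $\eta=(k+1,1^{k-2g-1})$. This copy has Hodge type $(k-g,k-g)$.*

For $1\le k\le2g$ we obtain upper bounds only: $H^k(\mathcal M_{g,n})$ is stable for $n\ge d(k)+t(k)$, and its dimension has degree at most $d(k)$. For configuration spaces the answer is exact for every $k$.

Let $\mathbb V[\alpha]$ be the irreducible representation of $\mathrm{Sp}_{2g}$ whose Young diagram has *column* lengths $g\ge\alpha_1\ge\alpha_2\ge\cdots$.

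**Theorem B.** *Let $X$ be a closed orientable surface of genus $g\ge1$ with finitely many points, possibly none, removed. Let $k\ge1$.*

1. *$H^k(F_n(X))$ stabilizes sharply at $n=d(k)+t(k)$.*
2. *In this range $b_k(F_n(X))$ is a polynomial in $n$ of degree exactly $d(k)$.*
3. *If $k\ge2g+2$, then $b_k(F_n(X))\sim\left(\binom{2k-2g-1}{k}+\varepsilon\right)\binom n{2k-2g}$, where*
$$\varepsilon=\begin{cases}\sum_{a=1}^g f^{(2g+3-a,\,a+1)}\dim\mathbb V[a,a]&k=2g+2,\\ f^{(g+3,\,g+3)}\dim\mathbb V[g,g]&k=2g+3,\\0&k\ge2g+4.\end{cases}$$

For $g=1$ and $k=4,5$, the coefficients are $5+9\cdot3=32$ and $21+14\cdot3=63$, in agreement with Pagaria's calculations. For $k\ge6$ his lower bound is an equality.

### Method

We adapt an idea of Saied [Sa], who studied the groups $\Gamma_{n,s}$ generalizing $\mathrm{Out}(F_n)$. He writes the cohomology of a fibre as a sum of free FI-modules. Schur–Weyl duality and the finite rank of $H^1$ restrict the partitions that occur. He then carries these restrictions through a Leray–Serre spectral sequence, without knowing the cohomology of the base.

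Here the fibre is a configuration space, and its cohomology is not known. We replace Schur–Weyl duality by its derived symplectic version, due to Sam, Snowden and Weyman [SSW]. This computes a small direct summand of Totaro's model. Getzler [G] computed the homology of that small complex using Kostant's theorem, and Pagaria's lower bounds come from its genus one case.

The main new step is Proposition 4.2, which shows that this small summand controls the whole model. We also use the description of the model as a free commutative algebra in symmetric sequences (compare [K]), and a first-row estimate modelled on [HR].

## 2. FI-modules

An FI-module is a functor from finite sets and injections to vector spaces. Given a sequence $W=(W_m)$ of $\mathfrak S_m$-representations, regarded as a functor on finite sets and bijections, the free FI-module on $W$ is
$$M(W)(S)=\bigoplus_{T\subseteq S}W(T).$$
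Thus $M(W)_n=\bigoplus_m W_m\circ P_{(n-m)}$, where $\circ$ is the induction product. The functor $M$ is exact, and its values are projective.

Say that an FI-module $V$ has *type $(d,t)$* if it has weight at most $d$ and stability degree at most $t$. This means:

- every $P_{\lambda[n]}$ occurring in any $V_n$ has $|\lambda|\le d$;
- the maps
$$\sigma\colon (V_{a+s})_{\mathfrak S_s}\longrightarrow (V_{a+s+1})_{\mathfrak S_{s+1}}\tag{2.1}$$
are isomorphisms for all $a\ge0$ and $s\ge t$.

We use three standard facts.

**(F1)** $M(P_\lambda)$ has type $(|\lambda|,\lambda_1)$ [CEF, Propositions 3.1.7, 3.2.4, 3.2.6].

**(F2)** An FI-module of type $(d,t)$ is uniformly representation stable for $n\ge d+t$. In particular, all multiplicities are constant in this range [CEF, Proposition 3.3.3].

**(F3)** If $V^1\to V^2\to V\to V^3\to V^4$ is exact and each $V^i$ has type $(d,t)$, then so does $V$. This follows from exactness of coinvariants and the five lemma.

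For a fixed, sufficiently large $n$, put
$$N_\lambda(V)=\operatorname{Hom}_{\mathfrak S_n}(P_{\lambda[n]},V_n).$$
This is an exact functor of $V$. By Pieri's rule, if $W_m=0$ for all $m>|\lambda|$, then
$$N_\lambda(M(W))\cong\operatorname{Hom}_{\mathfrak S_{|\lambda|}}(P_\lambda,W_{|\lambda|}),\tag{2.2}$$
naturally in $W$.

**Lemma 2.1.** *Let $V$ have type $(d,t)$ and finite-dimensional terms. For $n\ge d+t$, $\dim V_n$ is a polynomial of the form*
$$\Big(\sum_{|\lambda|=d}f^\lambda\dim N_\lambda(V)\Big)\binom nd+O(n^{d-1}).$$
*If $N_\eta(V)\neq0$ for some $\eta$ with $|\eta|=d$ and $\eta_1=t$, then the degree is exactly $d$, and $V$ stabilizes sharply at $d+t$.*

*Proof.* By the hook length formula, $\dim P_{\lambda[n]}$ is a polynomial for $n\geq|\lambda|+\lambda_1$, asymptotic to $f^\lambda\binom n{|\lambda|}$. Now apply (F2). For sharpness, $P_{\eta[n]}$ occurs for large $n$ but cannot occur for $n<d+t$. ∎

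## 3. Koszul homology

Let $H$ be a symplectic vector space of dimension $2g$, and let $L$ be a finite-dimensional vector space. The symplectic form gives an identification
$$\Lambda^2L=\operatorname{Sym}^2(H\otimes L)^{\mathrm{Sp}(H)}.$$
Hence $\operatorname{Sym}(H\otimes L)$ is a module over $R=\operatorname{Sym}(\Lambda^2L)$. Put
$$T_c(L)=\operatorname{Tor}^R_c(\operatorname{Sym}(H\otimes L),\mathbb C).$$
This is the homology of the Koszul complex $\Lambda^\bullet(\Lambda^2L)\otimes\operatorname{Sym}(H\otimes L)$.

Let $\rho=(-g-1,-g-2,\dots)$. Finitary signed permutations act on integer sequences. Their length is measured using adjacent transpositions and the sign change of the first entry. Write $\mathbb S_\lambda$ for a Schur functor.

**Theorem 3.1** ([SSW, §§3.2, 3.4 and Theorem 3.6]). *As a representation of $\mathrm{GL}(L)\times\mathrm{Sp}(H)$,*
$$T_c(L)\cong\bigoplus_\nu\mathbb S_{\nu'}(L)\otimes\mathbb V[\alpha].$$
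*The sum is over partitions $\nu$ such that $w(\nu+\rho)=\alpha+\rho$ for a signed permutation $w$ of length $c$ and a partition $\alpha$ with $\alpha_1\le g$.*

We reparametrize this sum. Given $\alpha$ with $\alpha_1\le g$, put $\beta_j=g+j-\alpha_j$, so that $0<\beta_1<\beta_2<\cdots$. For a finite set $J$ of positive integers, arrange the numbers
$$\beta_j\quad(j\in J),\qquad-\beta_j\quad(j\notin J)$$
in decreasing order. The result is $\nu+\rho$ for a partition $\nu=\nu(\alpha,J)$. Each summand in Theorem 3.1 arises from exactly one pair $(\alpha,J)$.

The length of $w$ is the number of reflecting hyperplanes separating $\nu+\rho$ from the chamber $0>y_1>y_2>\cdots$. Since $\nu+\rho$ is decreasing, this is the number of positive entries plus the number of pairs of entries with positive sum. A positive entry $\beta_j$ contributes once by itself, and once for each of the $j-1$ entries of smaller absolute value. Therefore
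$$c=c(J):=\sum_{j\in J}j.$$
Also $|\nu|=|\alpha|+2\sum_{j\in J}\beta_j$, which gives
$$|\nu|-2c=\sum_{j\notin J}\alpha_j+\sum_{j\in J}(2g-\alpha_j).\tag{3.1}$$

**Lemma 3.2.** *Let $\nu=\nu(\alpha,J)$ and $c=c(J)$.*

1. *If $c=0$, then $\nu=\alpha$.*
2. *If $c=1$, then $\nu=(2g+2-\alpha_1,\alpha_2,\alpha_3,\dots)$. In particular, $|\nu|\ge g+2$.*
3. *If $c\ge2$, then $|\nu|\ge2c+2g$. Equality holds exactly in the following cases:*

| $\alpha$ | $J$ | $\nu$ |
|---|---|---|
| $\varnothing$ | $\{c\}$ | $(2g+c+1,1^{c-1})$ |
| $(a,a)$, $1\le a\le g$ | $\{2\}$ | $(2g+3-a,a+1)$ |
| $(g,g)$ | $\{1,2\}$ | $(g+3,g+3)$ |

*Proof.* Parts 1 and 2, and the last column of the table, follow directly from the definition.

Suppose $c\ge2$, so that $u=\max J\ge2$. Since $2g-\alpha_j\ge g\ge\alpha_j$, each term of (3.1) with $j<u$ is at least $\alpha_u$. Hence
$$|\nu|-2c\ge(u-1)\alpha_u+(2g-\alpha_u)=2g+(u-2)\alpha_u\ge2g.$$
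Equality holds exactly when $\alpha_j=0$ for $j>u$, each term with $j<u$ equals $\alpha_u$, and $(u-2)\alpha_u=0$.

If $\alpha_u=0$, then $g\geq1$ forces $J=\{u\}$ and $\alpha=\varnothing$. If $\alpha_u=a>0$, then $u=2$. In that case either $1\notin J$ and $\alpha_1=a$, or $1\in J$ and $2g-\alpha_1=a$. The latter forces $\alpha_1=a=g$. ∎

The next lemma lets us discard some of the equations $\Lambda^2L$.

**Lemma 3.3.** *Let a reductive group $G$ act on $L$, and let $U\subseteq\Lambda^2L$ be a subrepresentation. Then the $c$-th homology of the Koszul complex $\Lambda^\bullet U\otimes\operatorname{Sym}(H\otimes L)$ is a $G\times\mathrm{Sp}(H)$-subquotient of*
$$\operatorname{Sym}(\Lambda^2L/U)\otimes T_c(L).$$

*Proof.* The homology in question is $\operatorname{Tor}_c^{\operatorname{Sym}U}(\operatorname{Sym}(H\otimes L),\mathbb C)$. Choose an equivariant minimal graded free resolution of $\operatorname{Sym}(H\otimes L)$ over $R$. Its terms are $R\otimes T_c(L)$. Since $R$ is free over $\operatorname{Sym}U$, this is also a free resolution over $\operatorname{Sym}U$. Applying $\mathbb C\otimes_{\operatorname{Sym}U}-$ gives a complex with the stated terms. ∎

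## 4. The once-punctured surface

Let $\Sigma$ be a closed Riemann surface of genus $g\geq1$. Put
$$\Sigma^\circ=\Sigma\setminus\{*\},\qquad H=H^1(\Sigma^\circ),\qquad\Gamma=\pi_0\mathrm{Diff}^+(\Sigma,*).$$
The group $\Gamma$ acts on $H$ through $\mathrm{Sp}_{2g}(\mathbb Z)$, which is Zariski dense in $\mathrm{Sp}(H)$. So the $\mathbb V[\alpha]$ are pairwise non-isomorphic irreducible $\Gamma$-modules. Let $A^k$ be the FI-module $S\mapsto H^k(F_S(\Sigma^\circ))$.

### 4.1 Totaro's model

By [T], the second page of the Leray spectral sequence of $F_S(\Sigma^\circ)\subset(\Sigma^\circ)^S$ is the following bigraded-commutative algebra $\mathcal E(S)$. It is generated by $H^*((\Sigma^\circ)^S)$, in bidegrees $(p,0)$, and by classes $G_{ij}=G_{ji}$ of bidegree $(0,1)$. The relations are
$$G_{ij}G_{jl}+G_{jl}G_{li}+G_{li}G_{ij}=0,\qquad G_{ij}x_i=G_{ij}x_j\quad(x\in H).$$
The differential is given by $\partial x_i=0$ and $\partial G_{ij}=\Delta_{ij}$. Here the diagonal class $\Delta\in H\otimes H$ is a nonzero $\mathrm{Sp}(H)$-invariant tensor.

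The spectral sequence is natural for injections of sets and for $\Gamma$. Since $H^p(\Sigma^\circ)$ is pure of weight $p$, it degenerates at $E_3$, and $E_3^{p,q}$ is the graded piece of $H^{p+q}$ of Hodge weight $p+2q$. This is Totaro's weight argument; see [CH, §3] for the nonprojective case.

Let $\mathsf L(S)$ be the span of those monomials in the $G_{ij}$ whose edges form a spanning tree on $S$. It is isomorphic to $H^{|S|-1}(F_S(\mathbb C))$ and has dimension $(|S|-1)!$. Totaro's additive description of the page is
$$\mathcal E(S)=\bigoplus_{\pi}\ \bigotimes_{b\in\pi}\big((\mathbb C\oplus H)\otimes\mathsf L(b)\big),$$
where $\pi$ runs over the set partitions of $S$.

Call a block *plain* if it carries $\mathbb C$, and *labelled* if it carries $H$. The differential acts on the blocks as a derivation. It cuts a plain block into two labelled blocks. It kills labelled blocks, because $H^2(\Sigma^\circ)=0$.

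Let $C(S)\subseteq\mathcal E(S)$ be the sum of the terms with no plain singleton. Then $C$ is a subcomplex, and $\mathcal E=M(C)$ as complexes of FI-modules. Put
$$W^k_m=H^k(C(\{1,\dots,m\})).$$
Thus $A^k$ has a $\Gamma$-stable filtration with associated graded $M(W^k)$. If we forget $\Gamma$, projectivity gives $A^k\cong M(W^k)$.

Consider a term of $C$ on $m$ points, with $c$ plain and $p$ labelled blocks. It has bidegree $(p,q)$ with $q=m-c-p$, so its total degree is
$$k=m-c.$$
Moreover $q\ge c$, with equality exactly when all plain blocks have size two and all labelled blocks have size one. The differential lowers both $q$ and $c$ by one. So the terms with $q=c$ form a direct summand of $C$. Denote the cohomology of this summand by $K^k_m\subseteq W^k_m$.

**Lemma 4.1.** *The differential is injective on $\mathsf L(S)$ when $|S|\ge2$.*

*Proof.* Take $S=\{1,\dots,m\}$, and consider the $(m-1)!$ path monomials
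$$G_{1a_2}G_{a_2a_3}\cdots G_{a_{m-1}a_m},$$
where $(a_2,\dots,a_m)$ is an ordering of $\{2,\dots,m\}$. We show by induction that they form a basis of $\mathsf L(S)$. This is clear for $m=1$.

For $a\ne1$, project the differential to the summand indexed by the set partition $\{S\setminus a,\{a\}\}$. A path not ending at $a$ goes to zero. A path ending at $a$ goes, up to sign, to the shorter path tensored with $\Delta$. The shorter paths are independent by induction, and $\Delta\neq0$. Hence the differentials of all $(m-1)!$ paths are independent. So the paths form a basis, and $\partial$ is injective. ∎

### 4.2 The summand $K$ controls $W$

**Proposition 4.2.** *Let $c=m-k\geq0$.*

1. *As a representation of $\mathfrak S_m\times\mathrm{Sp}(H)$,*
$$K^k_m\cong\bigoplus_{\substack{(\alpha,J):\ c(J)=c\\|\nu(\alpha,J)|=m}}P_{\nu(\alpha,J)}\otimes\mathbb V[\alpha].$$
2. *Fix $\alpha$, and suppose that $|\nu(\alpha,J)|\ge m$ for every $J$ with $c(J)=c$. Then $W^k_m$ and $K^k_m$ have the same $\mathbb V[\alpha]$-isotypic part.*

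*Proof.* Let $Y$ be a vector space of dimension at least $m$, placed in cohomological degree $-1$. Apply the functor
$$\Phi(D)=\bigoplus_j(D_j\otimes Y^{\otimes j})_{\mathfrak S_j},$$
with the Koszul sign rule. It is exact and symmetric monoidal, taking induction products to tensor products. By Schur–Weyl duality it takes $P_\nu$ to $\mathbb S_{\nu'}Y$. In particular, it detects all multiplicities in $\mathfrak S_m$-representations.

Under products of monomials on disjoint sets, $C$ is the free graded-commutative algebra on its blocks. Put
$$L_j=(\mathsf L(\{1,\dots,j\})\otimes\mathrm{sgn}\otimes Y^{\otimes j})_{\mathfrak S_j},$$
where all spaces are now ungraded. This is a polynomial representation of $\mathrm{GL}(Y)$ of degree $j$, with $L_1=Y$ and $L_2=\Lambda^2Y$. Under $\Phi$, labelled blocks of size $j$ give $H\otimes L_j$ in degree $0$. Plain blocks of size $j\geq2$ give $L_j$ in degree $-1$.

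Set
$$L=L_1\oplus\dots\oplus L_m,\qquad U=L_2\oplus\dots\oplus L_m.$$
In polynomial degree $m$, the complex $\Phi(C)$ is therefore the Koszul complex
$$\Lambda^\bullet U\otimes\operatorname{Sym}(H\otimes L)$$
of a map $U\to\operatorname{Sym}^2(H\otimes L)$. The exterior degree is the number $c$ of plain blocks. The map is $\mathrm{Sp}(H)$-equivariant, so it lands in $\Lambda^2L$. It is injective by Lemma 4.1 and the exactness of $\Phi$.

The summand $q=c$ becomes the Koszul complex $\Lambda^\bullet(\Lambda^2Y)\otimes\operatorname{Sym}(H\otimes Y)$. Theorem 3.1 now gives part 1.

By Lemma 3.3, the multiplicity space of $\mathbb V[\alpha]$ in $\Phi(W^k_m)$ is a subquotient of the degree $m$ part of
$$\bigoplus_{J:\,c(J)=c}\operatorname{Sym}(\Lambda^2L/U)\otimes\mathbb S_{\nu(\alpha,J)'}(L).$$
The summand indexed by $\nu=\nu(\alpha,J)$ is $\mathbb S_{\nu'}Y$ plus terms of polynomial degree greater than $|\nu|$. Under the hypothesis of part 2, the degree $m$ part is thus $\bigoplus_{|\nu|=m}\mathbb S_{\nu'}Y$. By part 1, $K^k_m$ already attains this upper bound. ∎

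**Proposition 4.3.** *Every $P_\lambda$ occurring in $W^k$ has $|\lambda|\le d(k)$ and $\lambda_1\le t(k)$. Hence $A^k$ has type $(d(k),t(k))$.*

*Proof.* Suppose $W^k_m\ne0$, and put $c=m-k\geq0$. By Proposition 4.2, some pair $(\alpha,J)$ has $c(J)=c$ and $|\nu(\alpha,J)|\le m$. Apply Lemma 3.2.

- If $c=0$, then $m=k$.
- If $c=1$, then $m=k+1\ge g+2$, so $k>g$.
- If $c\ge2$, then $m\ge2(m-k)+2g$, so $m\le2k-2g$.

In each case $m\le d(k)$.

Since $t(k)=\min(d(k),k+1)$, it remains to show that $\lambda_1\le k+1$. Apply the analogue of $\Phi$ for a large vector space $Z$ in degree $0$, with basis $z_1,z_2,\dots$. It sends $P_\lambda$ to $\mathbb S_\lambda Z$, which contains a vector of degree $\lambda_1$ in $z_1$. It sends $C$ to a free graded-commutative algebra, whose generators we examine.

A labelled block of size $j$ has cohomological degree $j$ and $z_1$-degree at most $j$. A plain block of size $j$ has cohomological degree $j-1$, and its part of $z_1$-degree $j$ is
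$$\mathsf L(\{1,\dots,j\})_{\mathfrak S_j}\cong H^{j-1}(F_j(\mathbb C)/\mathfrak S_j).$$
By Arnold [A], this is one-dimensional for $j=2$ and zero for $j\ge3$.

So exactly one generator has $z_1$-degree greater than its cohomological degree, and the difference is one. That generator is odd, so it occurs at most once in a monomial. Hence $\lambda_1\le k+1$. The last assertion follows from (F1). ∎

### 4.3 Extremal constituents

For $k\ge1$, choose $(\alpha,J)$ as follows, and put $\eta=\nu(\alpha,J)$ and $\mathbb V_k=\mathbb V[\alpha]$.

| | $\alpha$ | $J$ | $\eta$ |
|---|---|---|---|
| $k\le g$ | $(k)$ | $\varnothing$ | $(k)$ |
| $g<k\le2g$ | $(2g+1-k)$ | $\{1\}$ | $(k+1)$ |
| $k\ge2g+1$ | $\varnothing$ | $\{k-2g\}$ | $(k+1,1^{k-2g-1})$ |

In each case $|\eta|=d(k)$, $\eta_1=t(k)$ and $c(J)=d(k)-k$.

**Corollary 4.4.**

1. *The $\mathbb V_k$-isotypic part of $W^k_{d(k)}$ is $P_\eta\otimes\mathbb V_k$, and it lies in $K^k_{d(k)}$.*
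2. *$\mathbb V_k$ does not occur in $W^{k-1}_{d(k)-1}$.*
3. *If $k\ge2g+2$, then $W^k_{d(k)}$ is the sum of the $P_\nu\otimes\mathbb V[\alpha]$ over the equality cases of Lemma 3.2(3) with $c=k-2g$.*

*Proof.* Every $J'\ne J$ with $c(J')=c(J)$ satisfies $|\nu(\alpha,J')|>d(k)$. Indeed, there is no such $J'$ when $c(J)\le1$, and otherwise Lemma 3.2(3) applies. The groups in parts 1 and 2 both have $c=c(J)$, so both parts follow from Proposition 4.2.

In part 3 we have $c\ge2$ and $d(k)=2c+2g$. By Lemma 3.2(3), Proposition 4.2(2) applies to every $\alpha$. ∎

## 5. Proof of Theorem B

For an FI-module $V$, put $V^+(S)=\bigoplus_{s\in S}V(S\setminus s)$. Then $M(W)^+=M(W\circ P_{(1)})$.

Let $X$ be an oriented surface, and let $X'=X\setminus\{*\}$. The complement of $F_S(X')$ in $F_S(X)$ is the disjoint union of the closed submanifolds
$$D_s=\{x_s=*\}\cong F_{S\setminus s}(X').$$
Each has trivial normal bundle with fibre $T_*X$. For $S\subseteq T$, the forgetful map $F_T(X)\to F_S(X)$ sends $F_T(X')$ to $F_S(X')$. It is transverse to $D_s$, whose preimage is the corresponding $D_s\subset F_T(X)$.

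The long exact sequence of the pair and the Thom isomorphism therefore give an exact sequence of FI-modules
$$\cdots\to H^{k-2}(F_\bullet X')^+\to H^k(F_\bullet X)\to H^k(F_\bullet X')\to H^{k-1}(F_\bullet X')^+\to\cdots.\tag{5.1}$$
It is equivariant for orientation-preserving diffeomorphisms fixing $*$.

### One puncture

For $X=\Sigma^\circ$, Theorem B follows from Proposition 4.3, Corollary 4.4, equation (2.2) and Lemma 2.1. For part 3, note that
$$f^{(k+1,1^{k-2g-1})}=\binom{2k-2g-1}{k}.$$
The other equality cases in Lemma 3.2 have $c=2$ or $c=3$, and they give $\varepsilon$.

### No punctures

Put $Q^k=H^k(F_\bullet\Sigma)$. Sequence (5.1) reads
$$A^{k-1}\to(A^{k-2})^+\to Q^k\to A^k\to(A^{k-1})^+,$$
where $A^j=0$ for $j<0$. By Proposition 4.3 and Pieri's rule, $(A^j)^+$ has type $(d(j)+1,t(j)+1)$. Both $d$ and $t$ are strictly increasing, so (F3) shows that
$$Q^k\text{ has type }(d(k),t(k))\quad\text{for all }k\geq0.\tag{5.2}$$

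Let $k\geq1$ and $|\lambda|=d(k)$. Since $(A^{k-2})^+$ has weight less than $d(k)$, we obtain an exact sequence of $\Gamma$-modules
$$0\to N_\lambda(Q^k)\to N_\lambda(A^k)\to N_\lambda((A^{k-1})^+).\tag{5.3}$$
By (2.2), the last two terms have filtrations with associated graded
$$\operatorname{Hom}_{\mathfrak S_{d(k)}}(P_\lambda,W^k_{d(k)})\quad\text{and}\quad\operatorname{Hom}_{\mathfrak S_{d(k)}}(P_\lambda,W^{k-1}_{d(k)-1}\circ P_{(1)}).$$
Parts 1 and 2 of Corollary 4.4 now determine the multiplicity of $\mathbb V_k$ as a composition factor:
$$[N_\lambda(Q^k):\mathbb V_k]=\begin{cases}1&\lambda=\eta,\\0&\lambda\ne\eta.\end{cases}\tag{5.4}$$
In particular $N_\eta(Q^k)\ne0$, and Lemma 2.1 gives parts 1 and 2 of Theorem B.

If $k\ge2g+2$, then $d(k-1)=d(k)-2$, so the last term of (5.3) vanishes. Thus $Q^k$ and $A^k$ have the same leading coefficient, which proves part 3.

### Several punctures

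Suppose $X$ already has a puncture. Pushing inward from that puncture along an arc to $*$ gives an embedding $X\to X'$. Its composite with $X'\subset X$ is isotopic to the identity through embeddings. The restriction maps in (5.1) are therefore injective, and we obtain
$$0\to H^k(F_\bullet X)\to H^k(F_\bullet X')\to H^{k-1}(F_\bullet X')^+\to0.$$

Induct on the number of punctures, and then on $k$. Since free FI-modules are projective, we find $H^k(F_\bullet X')\cong M(W^k(X'))$, where
$$W^k(X')=W^k(X)\oplus\big(W^{k-1}(X')\circ P_{(1)}\big),\qquad W^k(\Sigma^\circ)=W^k.$$
By Pieri's rule, the bounds of Proposition 4.3 persist. The constituent $P_\eta$ persists as well. For $k\ge2g+2$, the second summand vanishes on $d(k)$ points, so the leading coefficient is unchanged. Lemma 2.1 completes the proof. ∎

## 6. Surface bundles and the proof of Theorem A

Let $\mathcal X\to B$ be a smooth oriented bundle with fibre $\Sigma$, where $B$ is a connected CW complex with finitely many cells in each dimension. Let $\mathcal X_n\to B$ be the associated bundle with fibre $F_n(\Sigma)$, and put $V^k=H^k(\mathcal X_\bullet)$.

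**Theorem 6.1.**

1. *For every $k$, the FI-module $V^k$ has type $(d(k),t(k))$.*
2. *If $k\ge2g+1$, then $N_\eta(V^k)\ne0$.*
3. *Suppose $k\geq 2g+1$ and the monodromy is Zariski dense in $\mathrm{Sp}(H)$. Then $\dim N_\eta(V^k)=1$, and $N_\lambda(V^k)=0$ for all other $\lambda$ of size $2k-2g$.*

*Proof.* We use the Leray–Serre spectral sequence of FI-modules
$$E_2^{p,q}=H^p(B;Q^q)\Longrightarrow V^{p+q}.$$
Coinvariants and isotypic components for finite groups are natural direct summands, so they commute with $H^p(B;-)$. By (5.2), $E_2^{p,q}$ has type $(d(q),t(q))$, independently of $p$.

*Part 1.* The weight bound passes to subquotients and extensions, so $V^k$ has weight at most $d(k)$.

Fix $a\ge0$ and $s\ge t(k)$. Since coinvariants are exact, (2.1) defines a map $\sigma$ of spectral sequences. We claim that on every page $E_r$ with $r\ge2$:

- $\sigma$ is bijective when $p+q\le k$;
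- $\sigma$ is injective when $p+q=k+1$ and $p\ge1$.

This holds for $r=2$, since all these terms have $q\le k$. For the inductive step, consider
$$E_r^{p-r,q+r-1}\to E_r^{p,q}\to E_r^{p+r,q-r+1}.$$
In both ranges, $\sigma$ is surjective on the left term and injective on the middle term. Hence it is injective on homology. If $p+q\le k$, it is also surjective on the middle term and injective on the right term. Hence it is surjective on homology. This proves the claim, and passing to the abutment proves part 1.

*Part 2.* Let $k\ge2g+1$ and $|\lambda|=d(k)$. Then $N_\lambda(Q^q)=0$ for $q<k$, because $d(q)<d(k)$. After applying $N_\lambda$, the spectral sequence therefore vanishes below row $k$. So restriction to a fibre gives
$$N_\lambda(V^k)\cong N_\lambda(Q^k)^{\pi_1B}.\tag{6.1}$$
Here $\pi_1B$ acts through $\pi_0\mathrm{Diff}^+(\Sigma)$, which is a quotient of $\Gamma$.

Consider the filtration of $N_\eta(A^k)$ from Totaro's spectral sequence. Its graded pieces are the parts of $\operatorname{Hom}_{\mathfrak S_{d(k)}}(P_\eta,W^k_{d(k)})$ of bidegree $(k-q,q)$. The piece with the smallest $q$ is a submodule. All nonzero pieces have $q\ge c=d(k)-k$. Hence the piece with $q=c$, namely
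$$\operatorname{Hom}_{\mathfrak S_{d(k)}}(P_\eta,K^k_{d(k)}),$$
is a $\Gamma$-submodule of $N_\eta(A^k)$.

For $k\ge2g+1$ the representation $\mathbb V_k$ is trivial. By Corollary 4.4(1), this submodule contains a $\Gamma$-invariant line $\ell$. By Corollary 4.4(2), the last term of (5.3) has no trivial composition factor. Therefore $\ell\subseteq N_\eta(Q^k)$, and (6.1) proves part 2.

*Part 3.* The $\Gamma$-composition factors of $N_\lambda(Q^k)$ are of the form $\mathbb V[\alpha]$. By Zariski density, the nontrivial ones have no $\pi_1B$-invariants. By (5.4), the right side of (6.1) is zero for $\lambda\ne\eta$, and equals $\ell$ for $\lambda=\eta$. ∎

*Proof of Theorem A.* Take the universal bundle over $B=B\mathrm{Diff}^+(\Sigma)$, which has the homotopy type of a complex of finite type. Then $\mathcal X_n$ is the classifying space of the group of orientation-preserving diffeomorphisms fixing $n$ points. For $n\ge1$ this group has contractible components [EE]. Thus $\mathcal X_n$ classifies the pure mapping class group, and
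$$H^k(\mathcal X_n)\cong H^k(\mathcal M_{g,n}),$$
compatibly with permuting and forgetting points.

The monodromy group is $\mathrm{Sp}_{2g}(\mathbb Z)$. Theorem 6.1 and Lemma 2.1 give the sharp range and the leading term. They also give the upper bounds for $k\le2g$ stated in the introduction.

Finally, the map $F_n(\Sigma^\circ)\to\mathcal M_{g,n}$ is algebraic. By (5.3) and (6.1), it identifies $N_\eta(V^k)$ with $\ell$. In Totaro's spectral sequence, $\ell$ has bidegree $(2g,k-2g)$, so it has Hodge weight $2k-2g$. Since $P_{\eta[n]}$ is defined over $\mathbb Q$, this multiplicity space is a one-dimensional rational Hodge structure. It therefore has type $(k-g,k-g)$. ∎

For $g\geq2$, Theorem 6.1 also applies over every finite cover of the stack $\mathcal M_g$. So the same sharp range and the same leading term hold for moduli spaces of pointed curves with any fixed level structure on the underlying curve.
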